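\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\textnormal{\textsc{Alg}}}
\newcommand{\old}{\textnormal{\textsc{Oldest}}}
\newcommand{\low}{\textnormal{\textsc{LowParent}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}^{\mathrm{inc}}}

\title{Online Dominating Set by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boyar, Eidenbenz, Favrholdt, Kotrb\v{c}\'{\i}k, and Larsen proved that online
Dominating Set and Connected Dominating Set have strict competitive ratio at
most $(n+3)/4$ against an optimal incremental algorithm. Their proof divides
the graph into layers and goes through cases on the number of layers. We
replace it by one application of the pigeonhole principle to the arrival
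order. The algorithm selects the oldest neighbor of each arriving vertex, and
the ratio improves to $(n+2)/4$. We also give a short proof of the bound
$(n+3)/4$ for their own algorithm. As a by-product, the pigeonhole argument
closes their gap between $n/6$ and $2n/9$ for Total Dominating Set on
always-connected graphs.
\end{abstract}

\section{Introduction}

In the \emph{Dominating Set} problem (DS), one looks for a smallest set $D$ of
vertices of a graph $G$ such that each vertex outside $D$ has a neighbor
in~$D$. \emph{Connected} Dominating Set (CDS) asks in addition that $D$ induce
a connected subgraph within each component of~$G$. \emph{Total} Dominating Set
(TDS) asks that every non-isolated vertex, whether in $D$ or not, have a
neighbor in~$D$. See~\cite{HHS} for background.

We work in the online model of Boyar et al.~\cite{BEFKL}. In each step, one
vertex is revealed together with its edges to earlier vertices. The algorithm
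may then select any revealed vertices, and it can never drop one. An algorithm
is \emph{incremental} if its selection is feasible for the revealed graph after
every step. An online algorithm must achieve this without seeing the future.
The benchmark $\opt$ is the best incremental algorithm that knows the whole
input. Writing $\A(G)$ for the number of vertices selected by $\A$, we call
$\A$ \emph{strictly $c(n)$-competitive} if $\A(G)\le c(n)\,\opt(G)$ for all
inputs with $n$ vertices. All algorithms in this paper are deterministic.

Online domination was studied earlier by King and Tzeng~\cite{KT} and by
Eidenbenz~\cite{E}. The comparison with $\opt$ was introduced in~\cite{BEFKL},
whose main upper bound (Theorem~2 there) states that an algorithm called
$\low$ is strictly $(n+3)/4$-competitive for DS and CDS on all graphs. The same
paper gives a lower bound of~$n/4$. Later work treats trees against the offline
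optimum~\cite{K}, a model in which whole neighborhoods are revealed~\cite{HPR},
and weighted and randomized algorithms against $\opt$~\cite{DGN}. We know of no
later proof of the upper bound of $n/4+O(1)$.

The proof in~\cite{BEFKL} assigns the vertices to layers and takes a weighted
sum of inequalities between layer sizes. It then treats three, four, five, and
six layers in turn, with further cases for inputs that are disconnected at some
point. The algorithm has special rules for layers three and five.

Our proof uses no layers. The $k$ vertices of an optimal solution cut the
arrival sequence into $k$ blocks. An algorithm that always chooses the oldest
neighbor selects no vertex of a block, other than its first, until the block is
over. It selects only one vertex per step, so it never catches up, and a longest
block saves it about $n/k$ vertices. The ratio is therefore about
$n(1-1/k)/k\le n/4$. This is Theorem~\ref{thm:old}. Since the theorem
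of~\cite{BEFKL} names a particular algorithm, we also prove it for that
algorithm, with arbitrary tie-breaking, in Theorem~\ref{thm:low}. Neither proof
relies on the other theorem or on any outside result. Table~\ref{tab} lists the
bounds.

The selection rule itself is not new. It is the greedy algorithm of Doron Arad,
Gal, and Naor~\cite{DGN} with unit weights and ties broken by age; they allow
arbitrary ties and prove a ratio of $\Delta+1$ for maximum degree~$\Delta$. It
is also close to the algorithm \textsc{Parent} of~\cite{BEFKL}, and letting each
vertex nominate the neighbor with an extreme index is a known clustering
rule~\cite{GGHZZ}. Our contribution is the analysis by blocks.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Problem and graph class & Lower \cite{BEFKL} & Upper \cite{BEFKL} & Upper, here\\
\hline\hline
DS and CDS, general & $n/4$ & $(n+3)/4$ & $(n+2)/4$\\
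\hline
TDS, always-connected & $n/6$ & $(2n+2)/9$ & $(n+3)/6$\\
\hline
\end{tabular}
\caption{Strict competitive ratios against $\opt$.}
\label{tab}
\end{table}

\section{Preliminaries}

The vertices arrive in the order $v_1,\dots,v_n$, and $v_i$ is \emph{older}
than $v_j$ if $i<j$. Let $G_i$ be the graph revealed after step~$i$. The input
is \emph{always-connected} if every $G_i$ is connected. A \emph{root} is a
vertex with no older neighbor. As in~\cite{DGN}, we call $v_i$ a \emph{joiner}
if it has neighbors in at least two components of~$G_{i-1}$.

Throughout, $S$ is the final solution of $\opt$ for the problem at hand, and
$k=|S|$. For DS and CDS, each vertex has to be dominated in the step in which it
arrives, so
\begin{equation}\label{eq:dom}
\text{every vertex belongs to $S$ or has an older neighbor in $S$.}
\end{equation}
In particular, $\opt$ selects each root, including $v_1$, on arrival.

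If $k\ge4$, then every algorithm has ratio at most~$n/4$. For smaller $k$,
joiners can occur in only one way.

\begin{lemma}\label{lem:join}
For CDS, suppose that $k\le3$ and that $v$ is a joiner. Then $S=\{r,r',v\}$,
where $r$ and $r'$ are roots adjacent to~$v$, and there is no other root or
joiner.
\end{lemma}
\begin{proof}
Let $r$ and $r'$ be the oldest vertices of two components joined by~$v$. They
are roots, so $\opt$ has selected them. When $v$ arrives, $\opt$ must connect
them by a path of selected vertices, and this path passes through~$v$. As
$k\le3$, the path is $r,v,r'$ and it is all of~$S$. Any other root or joiner
would likewise belong to~$S$.
\end{proof}

\section{The Cost of Not Knowing the Future}

\subsection{General graphs}

When $v$ arrives, the algorithm $\old$ selects the oldest vertex among $v$ and
its neighbors. For CDS, if $v$ is a joiner, it instead selects $v$ and the
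oldest neighbor of $v$ in each of the components being joined. Selecting a
vertex a second time has no effect.

Every vertex is dominated in the step in which it arrives. For CDS, adding an
already dominated vertex preserves connectivity, and a joiner is linked to the
solution in each component that it joins. Hence $\old$ is incremental.

\begin{lemma}\label{lem:block}
In a sequence of $n$ vertices, let $k$ vertices be marked, including the first.
Suppose that in each step an algorithm selects at most one new vertex, and that
this vertex is at least as old as the most recent marked vertex. Then the
algorithm selects at most $(1-1/k)n+1$ vertices.
\end{lemma}
\begin{proof}
Split the sequence into $k$ blocks, each starting at a marked vertex. Some block
$v_a,\dots,v_b$ has length $b-a+1\ge n/k$. In the first $b$ steps, only vertices
among $v_1,\dots,v_a$ are selected, and the remaining steps add at most $n-b$
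vertices. The total is at most $a+n-b\le n-n/k+1$.
\end{proof}

\begin{theorem}\label{thm:old}
For DS and CDS, on every graph with $n\ge2$ vertices,
\[\old(G)\le\frac{n+2}{4}\,\opt(G).\]
\end{theorem}
\begin{proof}
We may assume that $k\le3$. Mark the vertices of~$S$. By~\eqref{eq:dom}, the
oldest vertex among an arriving vertex and its neighbors is at least as old as
some marked vertex that has arrived. At a joiner for CDS, Lemma~\ref{lem:join}
shows that the only new selection is the joiner, which is marked. So
Lemma~\ref{lem:block} applies. For $k=1$ it gives ratio~$1$, and for $k\ge2$ it
gives
\[
\frac{\old(G)}{k}\le\frac1k\Bigl(1-\frac1k\Bigr)n+\frac1k\le\frac n4+\frac12.
\qedhere
\]
\end{proof}

For $n=1$ the ratio is $1=(n+3)/4$. This completes the proof that DS and CDS
have strictly $(n+3)/4$-competitive algorithms on general graphs.

\medskip
We now turn to the algorithm of~\cite{BEFKL}. Roots form \emph{layer}~$1$. Any
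other vertex is placed one layer above the lowest of its older neighbors. Let
$\ell$ be the number of layers, and let $a_j$ be the oldest vertex of layer~$j$.
When $v$ arrives, $\low$ applies the following rules in order.
\begin{enumerate}[(i)]
\item If $v$ is not a root and has no selected neighbor, select any neighbor in
the layer just below~$v$. We call this neighbor a \emph{parent}, and $v$ its
\emph{child}.
\item For CDS, if $v$ is a joiner, add a smallest set of vertices that connects
the solutions of the joined components.
\item If $v$ is a root, $a_3$, or $a_5$, select~$v$.
\end{enumerate}

We write $(n+3)/4=1+(n-1)/4$ and charge rule~(iii) to the first term and
rule~(i) to the second. The observations below on the vertices $a_j$ and on
joiners also appear in~\cite{BEFKL}. The split removes the separate
calculations for each number of layers and roots, and skipping a largest layer,
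like the longest block above, replaces the weighted sum.

\begin{theorem}[Boyar et al.~\cite{BEFKL}]\label{thm:low}
For DS and CDS, on every graph,
\[\low(G)\le\frac{n+3}{4}\,\opt(G).\]
\end{theorem}
\begin{proof}
Again let $k\le3$. If rule~(ii) is used, then $S=\{r,r',v\}$ as in
Lemma~\ref{lem:join}. By~\eqref{eq:dom}, $\low$ selects these three vertices on
arrival, needs no parent, and sees at most three layers. It thus selects at most
$4<3(n+3)/4$ vertices.

Otherwise the solution is $F\cup P$, where $F$ is the set selected by rule~(iii)
and $P$ is the set of parents. We show that $|F|\le k$ and $|P|\le k(n-1)/4$.

All older neighbors of $a_j$ lie in layer $j-1$. By~\eqref{eq:dom}, we can
therefore assign each $a_j$ to a vertex of $S$ that is either $a_j$ itself or
lies in layer $j-1$. The roots are in $S$, and $a_3$ and $a_5$, if present, are
assigned to distinct non-roots. Hence $|F|\le k$.

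Suppose that $\ell\ge2k$. A vertex of $S$ in layer $j$ can receive only
$a_{j+1}$ and, if it equals $a_j$, itself. To receive all of $a_1,\dots,a_{2k}$,
each of the $k$ vertices must receive such a consecutive pair. Thus
$S=\{a_1,a_3,\dots,a_{2k-1}\}\subseteq F$. Since $F$ is selected on arrival,
\eqref{eq:dom} shows that all children lie in $S\setminus\{a_1\}$. As $n\ge2k$,
we get $|P|\le k-1\le k^2/4\le k(n-1)/4$.

Suppose that $\ell\le2k-1$ and $P\ne\emptyset$, so that $k\in\{2,3\}$. Some
layer $j\ge2$ contains at least $m/(2k-2)$ of the $m\le n-1$ non-roots. No
parent is a root, since roots are selected on arrival. Map each parent below
layer $j$ to itself, and each other parent to its child, which lies above
layer~$j$. This injects $P$ into the non-roots outside layer~$j$. Hence
\[
|P|\le\Bigl(1-\frac1{2k-2}\Bigr)m=\frac k4\,m\le\frac k4\,(n-1),
\]
where the equality holds because $k\in\{2,3\}$.
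\end{proof}

\subsection{Always-connected graphs}

The two results in this subsection are not needed above. For TDS on
always-connected graphs, let $\old$ select nothing in step~$1$, both $v_1$ and
$v_2$ in step~$2$, and the oldest neighbor of the arriving vertex in each later
step. From step~$2$ on, every vertex has a selected neighbor.

\begin{theorem}\label{thm:tds}
For TDS, on every always-connected graph with $n\ge3$ vertices,
\[\old(G)\le\frac{n+3}{6}\,\opt(G).\]
\end{theorem}
\begin{proof}
Feasibility for $G_2$ forces $v_1,v_2\in S$, and every later vertex has an older
neighbor in~$S$. Ignore $v_1$, and apply Lemma~\ref{lem:block} to
$v_2,\dots,v_n$ with $S\setminus\{v_1\}$ marked. This gives
\[\old(G)\le2+\frac{k-2}{k-1}\,(n-1).\]
For $k=2$ the ratio is~$1$. For integers $k\ge3$, we have $2\le4k/6$, and
$(k-2)/(k-1)\le k/6$ because $(k-3)(k-4)\ge0$. Hence $\old(G)\le k(n+3)/6$.
\end{proof}

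By \cite[Proposition~9]{BEFKL}, every online algorithm for TDS has ratio at
least $n/6$ on always-connected bipartite graphs, so the coefficient $1/6$ is
optimal.

A small change to the adversary of \cite[Proposition~8]{BEFKL} shows that, for
DS, even the additive constant in Theorem~\ref{thm:old} is optimal.

\begin{proposition}
For every online algorithm $\A$ for DS and every even $n\ge4$, there is an
always-connected input $G$ on $n$ vertices with $\A(G)\ge\frac{n+2}{4}\opt(G)$.
\end{proposition}
\begin{proof}
Let $n=2m$. Attach $v_2,\dots,v_m$ to $v_1$, attach $v_{m+1}$ to
$v_2,\dots,v_m$, and put $C=\{v_2,\dots,v_{m+1}\}$. Attach each of the remaining
$m-1$ vertices to the currently unselected vertices of $C$, or to all of $C$ if
there are none. Let $c\in C$ be a vertex that is never selected or, failing
that, one that is selected last. Selecting $v_1$ and $c$ on arrival is feasible,
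so $\opt(G)\le2$.

If $\A$ selects all of $C$, then, counting $v_1$, it selects at least $m+1$
vertices. Otherwise, it holds at least two vertices after step $m+1$, and each
later vertex arrives undominated and forces one more. In both cases,
$\A(G)\ge m+1=(n+2)/2$.
\end{proof}

\section{Conclusion and Open Problems}

The constant $1/4$ for DS and CDS arises as the maximum of $(1-1/k)/k$, where
$k$ is the number of blocks into which an optimal incremental solution cuts the
input. For TDS on always-connected graphs, the first block is a single vertex,
and the same count gives~$1/6$.

The argument ignores degrees and planarity. It therefore does not address two
questions raised in~\cite{BEFKL}: where between $\Delta/2$ and $\Delta$ the
ratio for bounded-degree graphs lies, and whether planar graphs admit a constant
ratio against~$\opt$.

\end{document}
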